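\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cR}{{\cal R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Bi}{B^{\rm inc}}
\newcommand{\Br}{B^{\rm ref}}
\begin{document}

\begin{center}
{\bf The exact spectrum of a highly relativistic particle\\
falling radially into a Kerr black hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The gravitational spectrum of an ultra-relativistic particle falling into a Kerr black hole along the symmetry axis has been known only numerically. We obtain it exactly, for every $|a|<M$ and for infall along any principal null direction. The energy in each mode is the reflection probability of the hole times an explicit angular factor. We then prove that the total spectrum decays as $\omega^{-2}$, with a coefficient fixed by the black hole shadow, and that the energy in the multipoles $l\ge L$ decays as $1/L$, with an explicit coefficient. The spin-dependent exponents found in earlier fits therefore do not persist at large $l$.
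\end{abstract}

\section{Introduction}

Radial infall is one of the oldest radiation problems of black hole physics. For a Schwarzschild hole it was set up by Zerilli \cite{zerilli} and solved numerically by Davis et al.\ \cite{davis}. The equations of Teukolsky \cite{teukolsky} and of Sasaki and Nakamura \cite{sn} made the same calculation possible for a rotating hole.

At high velocity the spectrum acquires a nonzero zero frequency limit (ZFL), computed by Smarr \cite{smarr}. Cardoso and Lemos \cite{axis} integrated the Sasaki-Nakamura equation for a particle of energy $E=\mu\epsilon$, $\epsilon\to\infty$, on the axis of a Kerr hole. They found a ZFL that appeared not to depend on the spin, a plateau ending near the quasinormal frequency, and multipole energies $\Delta E_l\sim l^{-2}$. For $a=0.999M$ they estimated $\Delta E=0.31E^2/M$. For equatorial infall \cite{equator} they reported instead an exponent that varies with the spin, with $\Delta E_l\propto l^{-1.666}$ at $a=0.999M$.

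Later work on this limit has also been numerical. Berti et al.\ \cite{berti} included an impact parameter in the Schwarzschild case, and Yin, Lo and Chen \cite{yin} recomputed the axial Kerr spectra at $\epsilon=100$. In a separate development, Oshita \cite{oshita} and Rosato, Destounis and Pani \cite{rdp} observed that plunge spectra are well modelled by the reflectivity of the hole times a fitted function of frequency; see \cite{rap} for a Green's function argument. Recent analytic results on neighbouring problems include the high-multipole flux of a photon on the light ring \cite{barausse} and the absorption of a shock wave by a black hole \cite{front}.

Here we show that for ultra-relativistic radial infall the relation between spectrum and reflectivity is an identity. ``Radial'' means along an ingoing principal null direction, at any polar angle $\theta_0$, which includes the trajectories of both \cite{axis} and \cite{equator}. The main result is Eq.~(\ref{main}), derived in Section 2. In Section 3 we sum it over the multipoles, and in Section 4 we compare it with the numerical findings. As in \cite{axis}, we work to first order in $E/M$ and take $\epsilon\to\infty$ mode by mode.

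\section{An exact solution to the radiation problem}

We take $G=c=1$ and $0\le a<M$. Let $\Delta=r^2-2Mr+a^2$, with roots $r_\pm$, and
\begin{gather*}
K=(r^2+a^2)\omega-am,\qquad k=\omega-\frac{am}{2Mr_+},\qquad
\kappa=\frac{r_+-r_-}{4Mr_+},\qquad \frac{dr_*}{dr}=\frac{r^2+a^2}{\Delta},\\
J=\partial_r-\frac{iK}{\Delta},\qquad
L_s=\partial_\theta-\frac{m}{\sin\theta}+a\omega\sin\theta+s\cot\theta,\qquad
\varrho=\frac1{r-ia\cos\theta}.
\end{gather*}
We expand $\varrho^{-4}\psi_4=(2\pi)^{-1/2}\sum_{lm}\int d\omega\,R(r)S(\theta)e^{im\phi-i\omega t}$, with $S$ real and $\int S^2\sin\theta\,d\theta=1$. In vacuum \cite{teukolsky,st},
\begin{gather}
\Delta^2\Big(\frac{R'}{\Delta}\Big)'+\Big[\frac{K^2+4i(r-M)K}{\Delta}-8i\omega r-\lambda\Big]R=0,
\label{rad}\\
\frac{(\sin\theta\,S')'}{\sin\theta}+\Big[\lambda-2+8a\omega\cos\theta-
\Big(\frac{m-2\cos\theta}{\sin\theta}-a\omega\sin\theta\Big)^2\Big]S=0.
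\label{ang}
\end{gather}
Let $R^{\rm up}\sim r^3e^{i\omega r_*}$ and $R^{\rm down}\sim r^{-1}e^{-i\omega r_*}$ be the solutions defined by their asymptotic series, which hold for $|\arg r|\le\pi/2$. The solution that behaves as $\Delta^2e^{-ikr_*}$ at the horizon is
\[
R^{\rm in}=\Bi R^{\rm down}+\Br R^{\rm up}.
\]
For real $\omega\ne0$ one has $\Bi\ne0$ \cite{mode}. The radiated field has $R\to Zr^3e^{i\omega r_*}$ and carries the energy
\begin{equation}
\Delta E=\sum_{lm}\int_{-\infty}^{\infty}e_{lm}\,d\omega,\qquad
e_{lm}(\omega)=\frac{|Z|^2}{2\omega^2}.
\label{energy}
\end{equation}
The usual spectrum is $dE/d\omega=\sum_{lm}[e_{lm}(\omega)+e_{lm}(-\omega)]$ for $\omega>0$.

We need the following results of Teukolsky and Press \cite{tp}. The probability that a gravitational wave is reflected by the hole is
\begin{equation}
\cR=\frac{|\cC|^2}{256\,\omega^8}\left|\frac{\Br}{\Bi}\right|^2,\qquad
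|\cC|^2=D^2+144M^2\omega^2,
\label{refl}
\end{equation}
where
\begin{align}
D^2={}&[(\lambda+2)^2+4am\omega-4a^2\omega^2][\lambda^2+36am\omega-36a^2\omega^2]\nonumber\\
&+48(2\lambda+3)(2a^2\omega^2-am\omega)-144a^2\omega^2 .
\label{D}
\end{align}
At $a\omega=0$, $D$ reduces to $D_l=(l-1)l(l+1)(l+2)$. If $R$ solves (\ref{rad}), so does $R^\sharp=\Delta^2\,\overline{J^4R}$, and $(R^{\rm down})^\sharp=16\omega^4R^{\rm up}$. The constant $W=\Delta^{-1}(RR^{\sharp\prime}-R'R^\sharp)$, evaluated for $R=R^{\rm in}$ at both ends, gives the flux law
\begin{equation}
\frac{W}{32i}=\omega^5|\Bi|^2(1-\cR)=(2Mr_+)^5\,k\,(k^2+\kappa^2)(k^2+4\kappa^2).
\label{flux}
\end{equation}
The particle will enter only through the number
\begin{equation}
\hat S_{lm}=(L_1L_2S)(\theta_0).
\end{equation}
On the axis $\hat S_{lm}$ vanishes unless $m=0$, and $\hat S_{l0}=8\lim_{\theta\to0}S/\sin^2\theta$.

\medskip\noindent{\it Infall along the axis.}
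The Green's function integral evaluated numerically in \cite{axis}, Eq.~(6) there, can be done by hand. The homogeneous Sasaki-Nakamura function is $X^H=(r^2+a^2)^{1/2}r^2J^2(R^{\rm in}/r^2)$ \cite{sn,st}, and for $m=0$ we have $J=e^{i\omega r_*}\partial_r\,e^{-i\omega r_*}$. The integrand is thus a total derivative:
\begin{equation}
\int_{r_+}^\infty\frac{e^{-i\omega r_*}X^H\,dr}{r^2(r^2+a^2)^{1/2}}
=\left[\frac{d}{dr}\,\frac{e^{-i\omega r_*}R^{\rm in}}{r^2}\right]_{r_+}^{\infty}=\Br .
\label{total}
\end{equation}
The same relation between $X^H$ and $R^{\rm in}$ underlies the numerical scheme of \cite{yin}. The incident amplitude of $X^H$ is $-4\omega^2\Bi$. Inserting this and (\ref{total}) in the formulas of \cite{axis} gives Eq.~(\ref{amp}) below, up to an overall sign convention. We now derive (\ref{amp}) independently, for any $\theta_0$.

\medskip\noindent{\it Infall at any angle.}
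Consider the timelike geodesic that comes from the direction $\theta_0$ with specific energy $\epsilon$, specific angular momentum $a\epsilon\sin^2\theta_0$ and Carter constant ${\cal K}=a^2\cos^2\theta_0$. Put $\Sigma=r^2+a^2\cos^2\theta$, $\Sigma_0=r^2+a^2\cos^2\theta_0$ and
\[
w=\Big(1-\frac{\Delta}{\epsilon^2\Sigma_0}\Big)^{1/2},\qquad y=\sin^2\theta-\sin^2\theta_0 .
\]
In terms of $v=t+r_*$ and $\tilde\phi=\phi-\int_r^\infty a\,dr/\Delta$, the geodesic equations are
\begin{gather*}
\Sigma\dot r=-\epsilon\Sigma_0w,\qquad
(\Sigma\dot\theta)^2=a^2y\Big(1-\frac{\epsilon^2y}{\sin^2\theta}\Big),\\
\frac{dv}{dr}=-\frac1{\Sigma_0w}\Big[\frac{r^2+a^2}{\epsilon^2(1+w)}-a^2y\Big],\qquad
\frac{d\tilde\phi}{dr}=-\frac a{\Sigma_0w}\Big[\frac1{\epsilon^2(1+w)}-\frac y{\sin^2\theta}\Big].
\end{gather*}
Hence $0\le y\le\epsilon^{-2}\sin^2\theta$, and the orbit tends to the principal null geodesic $\theta=\theta_0$. On the axis and on the equator $y\equiv0$. Set $v=\tilde\phi=0$ at the horizon. Then
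\begin{equation}
v=-\frac{r}{2\epsilon^2}\big[1+O(\epsilon^{-2})\big]+O(\epsilon^{-2}),\qquad
\tilde\phi=O(\epsilon^{-2}),\qquad \theta-\theta_0=O(\epsilon^{-2}),
\label{orbit}
\end{equation}
and the four-velocity has the Kinnersley tetrad components
\begin{equation}
u_n=\frac{\Delta}{2\epsilon\Sigma(1+w)},\qquad u_{\bar m}=O\Big(\frac1{\epsilon r}\Big).
\label{vel}
\end{equation}

These estimates extend analytically to ${\rm Re}\,r\ge r_0$, for some $r_0$ independent of $\epsilon$. To see this, write $\cos\theta=\cos\theta_0-z/\epsilon^2$ and $\eta=a\int_r^\infty dr/(\Sigma_0w)=O(1/r)$. Then $(dz/d\eta)^2$ is a polynomial in $z$ whose coefficients stay bounded as $\epsilon\to\infty$. The associated second order equation, with $z=dz/d\eta=0$ at $\eta=0$, has a solution that is analytic and bounded in a fixed disc.

The point particle source \cite{st} gives
\begin{align}
Z=\frac{\mu}{2i\omega\Bi\sqrt{2\pi}}\int_{r_+}^\infty\frac{e^{i\omega t-im\phi}dr}{\epsilon\Sigma_0w}
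\Big[&-\frac{2u_n^2}{\Delta^2\varrho^2\bar\varrho}\,L_1\{\varrho^{-4}L_2(\varrho^3S)\}
+\frac{u_nu_{\bar m}}{\Delta}(f_1J+f_0)\nonumber\\
&+u_{\bar m}^2(g_2J^2+g_1J)\Big]R^{\rm in}.
\label{green}
\end{align}
The coefficients $f_j=O(r^{2+j})$ and $g_j=O(r^j)$ are rational in $r$ and regular for $r\ge r_+$. At finite $\epsilon$ the integrand oscillates at infinity with growing amplitude. The condition of no incoming radiation selects its finite part \cite{poisson}, obtained by inserting $e^{-\delta r}$ and letting $\delta\to0^+$. Equivalently, we integrate from $r_+$ to $r_0$ and then along $r=r_0-is\,{\rm sgn}\,\omega$, $s\ge0$, where the integrand decays exponentially.

By (\ref{vel}), the real segment contributes $O(\epsilon^{-3})$ to the integral. So does $R^{\rm down}$ on the vertical line, because of its factor $e^{-2i\omega r_*}$. For the remaining part, $J^jR^{\rm up}=O(r^{3-j})e^{i\omega r_*}$, and the integrand is
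\[
-\frac{\Br}{8\epsilon^3}\Big[\hat S\,r+O\big(1+|r|/\epsilon^2\big)\Big]e^{i\omega v-im\tilde\phi}.
\]
Put $s=\epsilon^2\sigma$. By (\ref{orbit}) the exponential tends to $e^{-|\omega|\sigma/2}$, and for large $\epsilon$ it is bounded by a constant times $e^{-|\omega|\sigma/4}$. By dominated convergence the integral divided by $\epsilon$ tends to
\[
\frac{\Br\hat S}{8}\int_0^\infty\sigma e^{-|\omega|\sigma/2}d\sigma=\frac{\Br\hat S}{2\omega^2}.
\]
In the limit $\epsilon\to\infty$ at fixed $E=\mu\epsilon$ we therefore have
\begin{equation}
Z=\frac{E\,\hat S_{lm}}{4\sqrt{2\pi}\,i\omega^3}\,\frac{\Br}{\Bi}.
\label{amp}
\end{equation}
With (\ref{energy}) and (\ref{refl}) this gives
\begin{equation}
\boxed{\;e_{lm}(\omega)=\frac{4E^2}{\pi}\,\frac{\hat S_{lm}^{\,2}}{D^2+144M^2\omega^2}\;\cR_{lm}(\omega)\;}
\label{main}
\end{equation}
for all $l$, $m$, real $\omega\neq0$ and $\theta_0$.

\section{The sum over multipoles}

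In this section $M=E=1$, and implied constants depend only on $a$ and $\theta_0$. We use the fact that $\cR$ is bounded uniformly in $(\omega,l,m)$. For $m=0$, which is all that axial infall requires, (\ref{flux}) gives $\cR\le1$. For the superradiant modes the bound is the scattering estimate of Shlapentokh-Rothman and Teixeira da Costa (\cite{srtdc}, Theorem 2B), applied to a solution with no wave emerging from the past horizon.

\medskip\noindent{\it Reflection at high frequency.}
Let $|\omega|\to\infty$ along a sequence with $\lambda/\omega^2\to\Lambda\ge0$ and $m/\omega\to\xi$, and put
\[
F(r)=(r^2+a^2-a\xi)^2-\Lambda\Delta .
\]
We claim:

(a) if $F>0$ on $[r_+,\infty)$, then $\Br/\Bi\to0$;

(b) if $F(r_+)>0$ and $F<0$ somewhere in $(r_+,\infty)$, then $\cR\to1$.

\noindent
By complex conjugation we may take $\omega>0$. The function $Y=(r^2+a^2)^{1/2}R/\Delta$ obeys $d^2Y/dr_*^2+qY=0$, where
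\[
q=\frac{K^2-\lambda\Delta+4i(r-1)K-8i\omega r\Delta}{(r^2+a^2)^2}-H^2-\frac{dH}{dr_*},\qquad
H=\frac{r\Delta}{(r^2+a^2)^2}-\frac{2(r-1)}{r^2+a^2}.
\]
On an interval reaching the horizon or infinity on which $F>0$, let $p=\sqrt q$, with $p\to k+2i\kappa$ or $p\to\omega$ respectively. Uniformly in $\omega$ we have $|p|\asymp\omega$, ${\rm Im}\,p=2\kappa+O(\Delta)$ near the horizon, and ${\rm Im}\,p=-2/r+O(r^{-2})$ at infinity. Thus $Y_0=p^{-1/2}\exp(-i\int p\,dr_*)$ is recessive at both ends, and the kernel of the Liouville-Green Volterra equation started at either end is bounded. The error integral $\int|p^{-1/2}\partial_{r_*}^2p^{-1/2}|\,dr_*$ is $O(1/\omega)$. It follows \cite{olver} that $Y^{\rm in}$ and $Y^{\rm down}$, each on its own interval, are multiples of $Y_0$ with relative error $O(1/\omega)$, and likewise for their derivatives. At fixed $r$ both have modulus $\asymp1$.

In case (a) the two intervals overlap, so the Wronskian of $Y^{\rm down}$ and $Y^{\rm in}$ is $O(1)$. It equals $2i\omega\Br$, whence $\Br=O(1/\omega)$. Moreover $k/\omega$ has a positive limit, so (\ref{flux}) and $\cR\ge0$ bound $|\Bi|$ from below. This proves (a).

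In case (b) the quartic $F$ has no cubic term, so it has exactly two roots $r_1<r_2$ beyond $r_+$. Write $\|Y\|=|Y|+|Y'|/\omega$ and $N=\max(1,|\Bi|,|\Br|)$, and fix a small $\delta>0$. On compact sets of $r$, Eq.~(\ref{rad}) shows that the map $\sharp$ increases $\|\cdot\|$ by a factor $O(\omega^4)$. Hence $Y^{\rm up}$ is bounded along with $Y^{\rm down}$, and $\|Y^{\rm in}\|\le c_\delta N$ at $r_1-\delta$ and at $r_2+\delta$. By Gronwall's inequality, crossing to $r_1+\delta$ and $r_2-\delta$ costs a factor $e^{O(\delta\omega)}$.

Between these two points ${\rm Re}\,q<0$ and
\[
\frac{d^2|Y|^2}{dr_*^2}\ge-2\,({\rm Re}\,q)\,|Y|^2 .
\]
On a fixed middle interval $-{\rm Re}\,q\gtrsim\omega^2$, independently of $\delta$. For small $\delta$ the maximum principle, together with $|q|\lesssim\omega^2$, then gives $\|Y^{\rm in}\|\lesssim Ne^{-c\omega}$ at the midpoint, with $c>0$. Evaluating $W$ there, we obtain
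\[
|W|\lesssim\omega^5N^2e^{-2c\omega}.
\]
The last member of (\ref{flux}) gives $|W|\gtrsim\omega^5$, so $N\to\infty$ and $N=\max(|\Bi|,|\Br|)$. The middle member gives
\[
|\Bi|^2-\frac{|\cC|^2}{256\,\omega^8}|\Br|^2=O(N^2e^{-2c\omega}).
\]
Since $|\cC|^2/\omega^8\to\Lambda^4>0$, it follows that $|\Bi|\asymp N$ and $\cR\to1$. This proves (b).

We also note that $|\Br/\Bi|$ is bounded along every such sequence of modes. For $\Lambda>0$ this follows from (\ref{refl}). Equation (\ref{ang}) shows that $\Lambda\ge0$ always, and that $\Lambda\ge(\xi-a)^2$ when $\xi>a$. So $\Lambda=0$ forces $\xi\le a$ and $F\ge r^4$, and (a) applies.

\medskip\noindent{\it The angular weights.}
The functions $Se^{im\phi}/\sqrt{2\pi}$ are the orthonormal eigenfunctions, with eigenvalue $\lambda$, of
\[
\cA=\cA_0+a^2\omega^2\sin^2\theta+2ia\omega\,\partial_\phi-4a\omega\cos\theta .
\]
Here $\cA_0$ is the spin $-2$ Laplacian, with eigenvalues $(l-1)(l+2)$. By the min-max principle,
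\[
|\lambda-(l-1)(l+2)|\le a^2\omega^2+2a|\omega|(l+2).
\]
Put $\Omega=1+|\omega|$. By (\ref{D}) there is a constant $n_0$ such that $\lambda\asymp l^2$ and $D^2\asymp l^8$ whenever $l\ge n_0\Omega$.

Let $f$ be a combination of modes with $l\le L$ and unit $L^2$ norm. Elliptic regularity gives $\|f\|_{H^4}\lesssim(L+\Omega)^4$. The Gagliardo-Nirenberg inequality on the sphere then gives $\sup|L_1L_2f|\lesssim(L+\Omega)^3$. Taking the supremum over $f$, we get $\sum_{l\le L}\sum_m\hat S_{lm}^2\lesssim(L+\Omega)^6$. A sum over dyadic ranges of $l$ yields
\begin{equation}
\sum_{l\ge L}\sum_m e_{lm}\lesssim\sum_{l\ge L}\sum_m\frac{\hat S_{lm}^2}{D^2}\lesssim\frac1{L^2}
\qquad(L\ge n_0\Omega).
\label{tail}
\end{equation}

For large $|\omega|$, $\omega^{-2}\cA$ is a semiclassical elliptic operator with principal symbol $\rho^2$, where
\[
p_\theta=\rho\sin\chi,\qquad \frac{p_\phi}{\sin\theta}-a\sin\theta=\rho\cos\chi .
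\]
The symbol of $\omega^{-2}L_1L_2$ has modulus $\rho^2$, and that of $-i\omega^{-1}\partial_\phi$ is $p_\phi$. A smooth compactly supported function of $\omega^{-2}\cA$, composed with these operators, is a pseudodifferential operator. To leading order its kernel on the diagonal is $(\omega/2\pi)^2$ times the momentum integral of its symbol \cite{zworski}. We apply this with arbitrary powers of $\partial_\phi$, and then approximate by polynomials in $m/\omega$, which is bounded when $\lambda/\omega^2$ is. For every continuous $f$ of compact support we obtain
\begin{equation}
\frac1{\omega^6}\sum_{lm}\hat S_{lm}^2\,f\Big(\frac\lambda{\omega^2},\frac m\omega\Big)\longrightarrow
\frac1{2\pi}\int f(\rho^2,\xi)\,\rho^5\,d\rho\,d\chi,\qquad
\xi=a\sin^2\theta_0+\rho\sin\theta_0\cos\chi .
\label{weyl}
\end{equation}
The argument is coordinate independent, so it also holds on the axis.

\medskip\noindent{\it The high frequency spectrum.}
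For the values of $\Lambda$ and $\xi$ in (\ref{weyl}), $F=(\Sigma_0-a\rho\sin\theta_0\cos\chi)^2-\rho^2\Delta$. Define
\begin{equation}
\frac1{b(\chi)}=\max_{r\ge r_+}\frac{\sqrt\Delta+a\sin\theta_0\cos\chi}{r^2+a^2\cos^2\theta_0}.
\label{shadow}
\end{equation}
If $\rho<b$, then $F>0$ on $[r_+,\infty)$. If $\rho>b$, then $F<0$ somewhere in $(r_+,\infty)$. The curve $\rho=b(\chi)$ is the edge of the shadow \cite{bardeen} seen from $\theta_0$, in polar coordinates centred on the infalling ray.

By (\ref{amp}), $\omega^2e_{lm}=\omega^{-6}\hat S^2_{lm}\,|\Br/\Bi|^2/64\pi$. We have shown that $|\Br/\Bi|^2$ is locally bounded, tends to $0$ inside the shadow, and tends to $256/\rho^8$ outside. The exceptions are the edge and the line $k=0$, which have measure zero in (\ref{weyl}). The modes with large $l/|\omega|$ are controlled by (\ref{tail}). Therefore
\begin{equation}
\lim_{\omega\to\pm\infty}\omega^2\sum_{lm}e_{lm}
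=\frac2{\pi^2}\int_{\rho>b}\frac{d\rho\,d\chi}{\rho^3}
=\frac1{\pi^2}\oint\frac{d\chi}{b(\chi)^2}.
\label{hf}
\end{equation}
By (\ref{main}) and (\ref{tail}) the spectrum is also bounded at bounded $\omega$, so $\Delta E$ is finite.

\medskip\noindent{\it The high multipoles.}
The function $S$ has $l-\max(|m|,2)$ zeros in $(0,\pi)$. Sturm comparison for $\sqrt{\sin\theta}\,S$ on $[\delta,\pi-\delta]$ gives the Bohr-Sommerfeld count up to $o(\omega)$. Comparison with $\sqrt\theta\,J_0({\rm const}\,|\omega|\theta)$, where $J_0$ is the Bessel function, shows that each end interval holds $O(1+\delta|\omega|)$ zeros. Hence, along the sequences considered above,
\begin{equation}
\frac l{|\omega|}\to I=|\xi|+\frac1\pi\int_0^\pi
\Big[\rho^2-\Big(\frac\xi{\sin\theta}-a\sin\theta\Big)^2\Big]_+^{1/2}d\theta,\qquad\rho^2=\Lambda .
\label{action}
\end{equation}
Now set $\omega=\pm Lx$. For all but countably many $x>0$, the argument leading to (\ref{hf}) gives
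\[
L^2\sum_{l\ge L}\sum_me_{lm}\longrightarrow\frac2{\pi^2x^2}\int_{\rho>b,\ I>1/x}\frac{d\rho\,d\chi}{\rho^3}.
\]
By (\ref{tail}) and (\ref{hf}) the left side is $\lesssim\min(1,x^{-2})$. We may therefore integrate over $x$ and add the two signs. With $\Delta E_l=\sum_m\int e_{lm}\,d\omega$, the result is
\begin{equation}
\lim_{L\to\infty}L\sum_{l\ge L}\Delta E_l=\frac4{\pi^2}\int_{\rho>b}I\,\frac{d\rho\,d\chi}{\rho^3}\equiv\gamma(a,\theta_0).
\label{hl}
\end{equation}

Here $l$ is the spheroidal index, whereas \cite{axis,equator} define multipoles with spherical harmonics. The exponent is the same in that basis. Let $h$ be the angular waveform at frequency $\omega$, normalized by $\|h\|^2=\sum e_{lm}\lesssim\Omega^{-2}$, and let $\Pi$ project on spherical indices $\ge L$.

For the upper bound, the range $n_0\Omega>L$ contributes $O(1/L)$ to $\int\|\Pi h\|^2d\omega$. In the rest of the range, the part of $h$ with $l\ge L$ has squared norm $O(L^{-2})$ by (\ref{tail}). The remaining part $h_<$ obeys
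\[
\|\Pi h_<\|^2\lesssim L^{-4}\|\cA_0h_<\|^2\lesssim L^{-4}\sum_{l<L}\sum_m(l+\Omega)^4e_{lm}\lesssim L^{-2}.
\]
For the lower bound, take $L\le\omega\le2L$ and let $P$ project on $l\ge nL$, with $n$ large and fixed. For large $L$, Eq.~(\ref{weyl}) and (b) give $\|Ph\|\gtrsim1/(nL)$, while
\[
\|P(1-\Pi)h\|\lesssim(nL)^{-2}\|\cA(1-\Pi)h\|\lesssim 1/(n^2L).
\]
Thus $\|\Pi h\|\gtrsim1/L$ in this range. Together the two bounds give $\int\|\Pi h\|^2d\omega\asymp1/L$.

\medskip\noindent{\it A sum rule.}
The operator $T=L_{-1}L_0L_1L_2$ maps each $S$ to $\pm D$ times the corresponding spin $+2$ spheroidal harmonic \cite{tp}. Since $L_s=e^{a\omega\cos\theta}\,L_s|_{a=0}\,e^{-a\omega\cos\theta}$, $T$ is invertible. Let ${\bf n}_0$ be the direction from which the particle comes, and $G({\bf n}_0,{\bf n})$ the kernel of $L_1L_2T^{-1}$. Parseval's identity gives $\sum\hat S^2/D^2=2\pi\int|G|^2d^2{\bf n}$, and $G=e^{a\omega(\cos\theta_0-\cos\theta)}G_0$, where $G_0$ is the kernel for $a=0$. To find $|G_0|$ we rotate ${\bf n}_0$ to the pole and put $x=\cos\theta$:
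\[
G_0=\sum_{l\ge2}\frac{2l+1}{4\pi D_l}(1-x^2)P_l''(x)=\frac{1+x}{8\pi}.
\]
The last equality holds because $\int_{-1}^1(1+x)(1-x^2)P_l''\,dx=4$ for $l\ge2$. Hence
\begin{equation}
\sum_{lm}\frac{\hat S_{lm}^2}{D^2}=\frac1{32\pi}\int(1+{\bf n}\cdot{\bf n}_0)^2\,e^{2a\omega(\cos\theta_0-\cos\theta)}\,d^2{\bf n}.
\label{sum}
\end{equation}

\section{Analytical Results and Conclusions}

Equations (\ref{amp}) and (\ref{main}) give the waveform and the spectrum in terms of source-free scattering data, with no source integral left. For $a=0$ the spectrum of the $l$-th multipole is
\begin{equation}
\frac{dE_l}{d\omega}=\frac{4E^2}{\pi}\,\frac{(2l+1)D_l}{D_l^2+144M^2\omega^2}\,\cR_l(\omega).
\end{equation}
Restoring $M$ and $E$, we draw the following conclusions.

(i) The ZFL is exactly independent of spin and direction. As $\omega\to0$, $1-\cR=O(\omega^{2l+1})$ \cite{page} and $\sum_m\hat S_{lm}^2\to(2l+1)D_l/2$. The ZFL of each multipole is therefore $4(2l+1)E^2/\pi D_l$. For $l=2,3,4$ this is $0.265$, $0.0743$ and $0.0318$ times $E^2$, against the numerical values $0.265$, $0.075$ and $0.032$ of \cite{equator}. By (\ref{tail}) the limit commutes with the sum over $l$, which gives Smarr's value $4E^2/3\pi$.

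The sum rule (\ref{sum}) shows where the spin first enters. Apart from the terms proportional to $1-\cR$, each of which is $O(\omega^5)$,
\begin{equation}
\frac{dE}{d\omega}=\frac{4E^2}{3\pi}\Big[1+\Big(\frac{3+\cos^2\theta_0}{5}\,a^2-\beta M^2\Big)\omega^2+o(\omega^2)\Big],
\end{equation}
with $\beta=432\sum_{l\ge2}(2l+1)/D_l^3\simeq0.158$.

(ii) The plateau and cutoff seen in \cite{axis} are those of $\cR$. The ringdown amplitudes are the residues of $\Br/\Bi$, multiplied by the explicit factor in (\ref{amp}). Although each multipole is cut off, their sum decays only as a power:
\begin{equation}
\frac{dE}{d\omega}\sim\frac{2E^2}{\pi^2\omega^2}\oint\frac{d\chi}{b(\chi)^2}\qquad(\omega\to\infty).
\label{law}
\end{equation}
On the axis this is $4E^2/\pi b^2\omega^2$, with $b=\min_r(r^2+a^2)/\sqrt\Delta$. Equation (\ref{law}) has a natural reading in terms of equivalent quanta \cite{mn}. The field of the particle is a shock wave \cite{as} whose energy per unit area and frequency falls off as $\rho^{-4}$. The part aimed inside the shadow is absorbed, and the rest is radiated.

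(iii) The energy in the multipoles $l\ge L$ is asymptotic to $\gamma/L$, with $\gamma$ given by (\ref{hl}) times $E^2$. This proves the $l^{-2}$ law of \cite{axis} in summed form and supplies its coefficient. On the axis $I=(2\rho/\pi)\,{\bf E}(a/\rho)$, where ${\bf E}$ is the complete elliptic integral of the second kind as a function of the modulus. Hence
\begin{equation}
\gamma(a,0)=\frac{16E^2}{\pi^2a}\int_0^{a/b}{\bf E}(x)\,dx .
\end{equation}
This equals $8E^2/(3\sqrt3\,\pi M)\simeq0.490E^2/M$ for $a=0$ and tends to $0.526E^2/M$ as $a\to M$. The Schwarzschild fit in \cite{equator} has coefficient $0.4$. The exponent is $2$ for every $a<M$ and every $\theta_0$, so the equatorial exponents $1.88$, $1.856$ and $1.666$ reported there cannot be asymptotic. Totals extrapolated with those fits should be recomputed.

(iv) For $a>0$ the coefficient in (\ref{law}) increases strictly from the axis to the equator. Indeed, the maximum in (\ref{shadow}) is a positive convex function of $a\sin\theta_0\cos\chi$, so its square is convex too. For a fixed denominator, the sum of the squares at $\chi$ and $\chi+\pi$ is then nondecreasing in $\sin\theta_0$, and the denominator decreases strictly with $\sin\theta_0$. This proves, for the high frequency tail, the monotonicity that \cite{equator} anticipated for the total energy.

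The effect is large. On the equator, as $a\to M$, $M/b$ tends to $\cos\chi$ for $|\chi|\le\pi/3$ and to $1/[4(1-\cos\chi)]$ elsewhere. The limit of $(M\omega/E)^2\,dE/d\omega$ is
\[
\begin{array}{ll}
a=0: & 4/(27\pi)\simeq0.047,\\[2pt]
a\to M,\ \hbox{axis}: & 1/[\pi(1+\sqrt2)^2]\simeq0.055,\\[2pt]
a\to M,\ \hbox{equator}: & 2/(3\pi)+3\sqrt3/(4\pi^2)\simeq0.344 .
\end{array}
\]

The total energy is now the convergent quadrature (\ref{energy}) of (\ref{main}), whose high multipole remainder is known to leading order. We have not evaluated it numerically, so we quote no new decimal value in place of $0.31E^2/M$. Our results concern the test particle limit and do not bear on the validity of the extrapolation to equal masses made in \cite{axis}.

\end{document}
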